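\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\ovr}{\overline}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{A short proof of the symmetry of minimizers\\ with a level surface parallel to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ minimize the convex, possibly very degenerate, functional
\[
\II_\Om(v)=\int_\Om[f(|Dv|)-v]\,dx
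\]
among the Lipschitz functions that vanish on the boundary of a bounded domain $\Om$. Ciraolo, Magnanini and Sakaguchi \cite{CMS1} proved by moving planes that $\Om$ is a ball if one level surface of $u$ is parallel to $\pa\Om$.

We give a short proof based on a single extremal hyperplane. It needs no Hopf lemma, no higher regularity of $u$ and no classification of critical positions. The only result quoted from elliptic theory is the weak Harnack inequality for linear equations. As a by-product, $f''$ need not be H\"older continuous.
\end{abstract}

\section{Introduction}

Let $\Om\subset\RN$, $N\ge2$, be a bounded domain and let $d(x)=\dist(x,\RN\setminus\Om)$. The \emph{surfaces parallel} to $\pa\Om$ are the sets
\[
\Ga_\de=\{x\in\Om:\ d(x)=\de\},\qquad \de>0.
\]

Crasta \cite{Cr} showed that a smooth domain is a ball as soon as the convex functional
\[
\II_\Om(v)=\int_\Om[f(|Dv|)-v]\,dx,
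\]
with differentiable integrand and zero boundary values, has a minimizer that is a function of $d$ alone. Ciraolo, Magnanini and Sakaguchi \cite{CMS1} found that, for a smaller class of integrands, one parallel level surface is enough. The purpose of this note is to give a simpler proof of their theorem.

The problem under study is
\begin{equation}\label{min}
\inf\{\II_\Om(v):\ v\in W^{1,\infty}_0(\Om)\},
\end{equation}
where $W^{1,\infty}_0(\Om)$ is identified with the space of Lipschitz functions on $\RN$ that vanish outside $\Om$. The hypotheses on $f$ are:
\begin{itemize}
\item[(f1)] $f\in C^1([0,+\infty))$ is convex and nondecreasing, $f(0)=0$, and $f(s)/s\to+\infty$ as $s\to+\infty$;
\item[(f2)] for some $\si\ge0$ we have $f'=0$ on $[0,\si]$, while on $(\si,+\infty)$ the function $f$ is of class $C^2$ with $f'>0$ and $f''>0$.
\end{itemize}
The parallel surface is required to bound a domain $G$:
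\begin{equation}\label{G}
\ovr G\subset\Om,\qquad \pa G=\Ga_\de,\qquad G\ \text{satisfies the interior sphere condition.}
\end{equation}
The radius of the interior sphere may depend on the point.

\begin{theorem}\label{main}
Assume (f1), (f2) and \eqref{G}. Let $u$ be a solution of \eqref{min} of class $C^1$ in a neighborhood of $\Ga_\de$.

If $u$ equals a constant $c$ on $\Ga_\de$, then $G$ and $\Om$ are concentric balls.
\end{theorem}

This statement contains \cite[Theorem 1.1]{CMS1}, where it is also assumed that $f\in C^{2,\alpha}(\si,+\infty)$ and $\pa G\in C^1$.

Results of this kind originate in the work of Magnanini and Sakaguchi \cite{MS1,MS2} and, independently, of Shahgholian \cite{Sh}. Their proofs, the one in \cite{CMS1} and its concise version for the Laplacian in \cite[Section 2]{CMS2} use the moving planes of Aleksandrov and Serrin \cite{Se}. In each direction a hyperplane is moved to a critical position. There, by a theorem on $C^1$ domains \cite[Section 5.2]{Fr}, either the reflected cap touches $\pa G$ or the hyperplane is orthogonal to $\pa G$. In \cite{CMS1} the first case is treated by a quasilinear strong comparison principle, and the second by $C^{2,\gamma}$ regularity and a Hopf lemma. When $\si>0$, the weak comparison principle itself is obtained through a separate uniqueness result.

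We still compare $u$ with its reflections, but three observations shorten the argument.

First, one hyperplane suffices. We take the perpendicular bisectors of pairs of points, one inside $G$ and one outside, and maximize their signed distance from the centroid of $G$. We show that $G$ is symmetric about the extremal hyperplane. The extremal distance is then zero, and this says at once that $G$ is a ball.

Secondly, and this is the main point, the orthogonal case need not be examined. Suppose that $G$, folded along a hyperplane, protrudes from itself by a small amount $\ep$. Since $\pa\Om$ is parallel to $\pa G$, the folded $\Om$ protrudes by at most $\ep$. Hence $u$ exceeds its reflection by $O(\ep)$ at most, and the excess really is of order $\ep$ at the point of largest protrusion. A subsolution that vanishes on a half-space cannot reach a fixed fraction of its maximum very close to that half-space. So this point stays away from the fold, and in the limit it is a contact point off the hyperplane.

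Thirdly, weak comparison follows for every $\si\ge0$ by using one test function twice.

Several ingredients are borrowed, although we prove them all. Lemma \ref{parallel} and the geometric part of Lemma \ref{fold} for $\ep=0$ are essentially \cite[Lemmas 2.1 and 2.2]{MS2}. The barrier in Lemma \ref{gradient} is that of \cite{CMS1}. Reflections in all the hyperplanes that miss a given ball appear in the $\rho$-reflection property of Feldman and Kim \cite{FK}, and folding is related to the centroid in \cite{BMS,BM}. Looking just beyond the critical position in order to avoid boundary lemmas is in the spirit of Berestycki and Nirenberg \cite{BN}. Harnack inequalities and the linear growth of $u$ are combined with reflections in the stability results of \cite{ABR,CMS2}, which retain both critical cases. We have not found the second observation (Proposition \ref{key}) in the literature.

Subsection \ref{s:comp} contains the comparison results and Subsection \ref{s:fold} the estimates on foldings. The theorem is proved in Subsection \ref{s:proof}.

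\section{Minimizers of convex differentiable functionals}

From now on the hypotheses of Theorem \ref{main} are in force. We write $L$ for the Lipschitz constant of $u$ on $\RN$ and set $\rho(x)=\dist(x,G)$.

\subsection{Comparison results}\label{s:comp}

Put $a(p)=b(|p|)\,p$, where $b(s)=f'(s)/s$ and $b(0)=0$. Let $A$ be a bounded open set. A Lipschitz function $v$ on $\ovr A$ is a \emph{solution} in $A$ if
\begin{equation}\label{euler}
\int_A a(Dv)\cdot D\phi\,dx=\int_A\phi\,dx
\end{equation}
for every Lipschitz function $\phi\ge0$ vanishing outside $A$. It is a \emph{subsolution} if \eqref{euler} holds with $\le$. Since $f'(0)=0$, the function $p\mapsto f(|p|)$ is $C^1$ with gradient $a$, so $u$ is a solution in $\Om$. Constants are subsolutions. Reflecting a solution, or adding a constant to it, gives a solution.

\begin{proposition}[Weak comparison principle]\label{wcp}
Let $u_0$ be a subsolution and $u_1$ a solution in $A$. If $u_0\le u_1$ on $\pa A$, then $u_0\le u_1$ in $A$.
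\end{proposition}

\begin{proof}
The product $(a(p)-a(q))\cdot(p-q)$ equals
\[
\bigl(f'(|p|)-f'(|q|)\bigr)\bigl(|p|-|q|\bigr)+\bigl(b(|p|)+b(|q|)\bigr)\bigl(|p||q|-p\cdot q\bigr).
\]
By (f2) it is nonnegative, and it vanishes only if $p=q$ or $a(p)=a(q)=0$. Take $\phi=(u_0-u_1)^+$ in $A$ and $\phi=0$ elsewhere. Then
\[
\int_A\bigl(a(Du_0)-a(Du_1)\bigr)\cdot D\phi\,dx\le0,
\]
so at almost every point either $D\phi=0$ or $a(Du_1)=0$. Now \eqref{euler} for $u_1$ gives $\int_A\phi\,dx=0$.
\end{proof}

For each $x\in\Ga_\de$ we fix an open ball $B^x\subset G$ with $x\in\pa B^x$, and call $\nu(x)$ its outward unit normal at $x$. Let $y\notin\ovr G$ and let $x\in\Ga_\de$ be a point of $\ovr G$ nearest to $y$. The balls $B_{\rho(y)}(y)$ and $B^x$ are disjoint and touch at $x$, so that
\begin{equation}\label{normal}
y=x+\rho(y)\,\nu(x).
\end{equation}

\begin{lemma}\label{parallel}
We have $\Om=\{\rho<\de\}$, and $d\le\de-\rho$ in $\Om\setminus\ovr G$.
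\end{lemma}

\begin{proof}
Since $d=\de$ on $\pa G$, we have $\rho\ge\de$ outside $\Om$. Given $x\in\Ga_\de$, pick $q\notin\Om$ with $|q-x|=\de$. Then $x$ is a point of $\ovr G$ nearest to $q$, and hence $x+\de\nu(x)=q\notin\Om$. By \eqref{normal}, every $y$ with $0<\rho(y)\le\de$ is therefore at distance $\de-\rho(y)$ from a point outside $\Om$. In particular $\rho\ne\de$ in $\Om$. As $\Om$ is connected and contains $G$, we get $\rho<\de$ in $\Om$, and both assertions follow.
\end{proof}

\begin{lemma}\label{gradient}
We have $u\ge0$ in $\RN$ and $u>c$ in $G$. Moreover, there are $\kappa>\si$ and $r_0\in(0,\de/2)$ such that, with $U=\{x:\dist(x,\Ga_\de)<2r_0\}\subset\Om$,
\begin{equation}\label{slope}
|Du|\ge\kappa\ \text{ in } U,\qquad u\le c-\kappa\rho\ \text{ in } U\setminus G.
\end{equation}
\end{lemma}

\begin{proof}
Comparison with constants gives $u\ge0$ in $\Om$ and $u\ge c$ in $G$. Let $\gamma:(0,+\infty)\to(\si,+\infty)$ be the inverse of $f'$. In any ball $B_R(z)\subset G$ the function
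\[
v(y)=c+\int_{|y-z|}^R\gamma(s/N)\,ds
\]
is a solution, because $a(Dv(y))=(z-y)/N$. Thus $u\ge v>c$ in $B_R(z)$. If the ball is $B^x$, then $u(x)=v(x)=c$, and we obtain
\[
Du(x)=-|Du(x)|\,\nu(x),\qquad |Du(x)|\ge\gamma(R/N)>\si .
\]
Fix $\kappa$ with $\si<\kappa<\min_{\Ga_\de}|Du|$. By uniform continuity, for small $r_0$ we have $Du(y)\cdot\nu(x)\le-\kappa$ whenever $x\in\Ga_\de$ and $|y-x|<2r_0$. This gives the first inequality in \eqref{slope}. The second follows by integrating from $x$ to $y$ in \eqref{normal}.
\end{proof}

\subsection{Estimates for foldings}\label{s:fold}

Let $H=\{x: x\cdot\xi>\lam\}$, with $|\xi|=1$, be any half-space. A star denotes the reflection of a point, set or function in $\pa H$. The \emph{folding map}
\[
Fx=x-2(x\cdot\xi-\lam)^+\,\xi
\]
is $1$-Lipschitz; it sends $x\in H$ to $x^*$ and fixes all other points. We set
\[
\ep(H)=\max_{x\in\ovr G}\rho(Fx),\qquad w=u-u\circ F .
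\]
The number $\ep(H)$ measures how far the folded set protrudes from $G$.

\begin{lemma}\label{fold}
If $\ep=\ep(H)<\de$, then $w\le L\ep$ in $\RN$.
\end{lemma}

\begin{proof}
Since $F$ is $1$-Lipschitz, $\rho\circ F\le\rho+\ep$. If $x\notin H\cap\Om$, then $w(x)\le0$. If $x\in H\cap\Om$ and $x^*\notin\Om$, Lemma \ref{parallel} gives first $\rho(x)\ge\de-\ep>0$ and then $w(x)=u(x)\le L\,d(x)\le L\ep$. So the inequality holds outside $A=H\cap\Om\cap\Om^*$, and in particular on $\pa A$. Proposition \ref{wcp}, applied to $u$ and $u^*+L\ep$, extends it to $A$.
\end{proof}

Next we linearize near $\Ga_\de$. Since $f'(\kappa)>0$, we can choose $\tilde f\in C^2([0,L])$ with $\tilde f'(0)=0$, $\tilde f''>0$, and $\tilde f'=f'$ on $[\kappa,L]$. Let $\tilde a$ be the gradient of $p\mapsto\tilde f(|p|)$. The eigenvalues $\tilde f''(|p|)$ and $\tilde f'(|p|)/|p|$ of $D\tilde a(p)$ lie between $\min\tilde f''$ and $\max\tilde f''$. Hence so do those of the symmetric matrix
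\[
M=\int_0^1D\tilde a\bigl(t\,Du+(1-t)\,Du^*\bigr)\,dt,
\]
which is defined almost everywhere in $\RN$. Subtracting the equations for $u$ and $u^*$ and using \eqref{slope}, we find that
\begin{equation}\label{linear}
\diver(M\,Dw)=0\quad\text{weakly in } H\cap U\cap U^*.
\end{equation}

The one result we quote is the \emph{weak Harnack inequality} \cite[Theorem 8.18]{GT}, valid for bounded, measurable, uniformly elliptic $M$: if $h\ge0$ is Lipschitz and $\diver(M\,Dh)\le0$ weakly in $B_{4r}(y)$, then
\begin{equation}\label{harnack}
\frac1{|B_{2r}|}\int_{B_{2r}(y)}h\,dx\le C\inf_{B_r(y)}h .
\end{equation}
The constant $C\ge1$ depends only on $N$ and on the bounds for the eigenvalues of $M$. Here, therefore, it is independent of $H$.

\begin{proposition}\label{key}
There is $\eta>0$, independent of $H$, with the following property. If $0<\ep(H)<\eta$ and $z\in\ovr G$ satisfies $\rho(Fz)=\ep(H)$, then
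\[
z\cdot\xi-\lam\ge\eta .
\]
\end{proposition}

\begin{proof}
Let $\theta=1-1/(2C)$, fix an integer $k\ge1$ with $\theta^kL<\kappa$, and set $\eta=4^{-k}r_0$. Write $\ep=\ep(H)$ and $v=w^+$. Since $0<\rho(Fz)<\eta$, we have $z\in H$ and $z^*\in U\setminus G$. Lemmas \ref{gradient} and \ref{fold} give
\[
v(z)\ge\kappa\ep\qquad\text{and}\qquad v\le L\ep\ \text{ in }\RN .
\]

Suppose that the conclusion fails, so that $y=(z+z^*)/2\in\pa H$ satisfies $|z-y|<\eta$. Then $\dist(y,\Ga_\de)<2\eta<r_0$, and hence $B_{r_0}(y)\subset U\cap U^*$. In this ball $v$ vanishes outside $H$ and $\diver(M\,Dv)\ge0$. (Test \eqref{linear} with $\phi\min(v/t,1)$, where $0\le\phi\in C^1_0(B_{r_0}(y))$, and let $t\to0^+$.)

We now use the standard decay argument. Let $m(r)=\sup_{B_r(y)}v$ and $4r\le r_0$. The function $h=m(4r)-v$ equals $m(4r)$ on half of $B_{2r}(y)$, so \eqref{harnack} yields $m(4r)/2\le C\,[m(4r)-m(r)]$, that is, $m(r)\le\theta\,m(4r)$. Therefore
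\[
\kappa\ep\le v(z)\le m(\eta)\le\theta^k m(r_0)\le\theta^kL\ep,
\]
contrary to the choice of $k$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{s:proof}

\emph{Step 1: the extremal hyperplane.} Place the origin at the centroid of $G$ and define
\[
\lam=\sup\left\{\frac{|x|^2-|y|^2}{2|x-y|}:\ x\in G,\ y\notin\ovr G\right\}.
\]
The quotient is at most $|x|$, so $\lam$ is finite. Every $y\in\Ga_\de$ is a limit of points outside $\ovr G$, since it lies on the boundary of a ball $B_\de(q)$ with $q\notin\Om$. Thus, by continuity,
\begin{equation}\label{extremal}
|x|^2-|y|^2\le2\lam\,|x-y|\qquad\text{for all } x\in\ovr G,\ y\notin G.
\end{equation}
It is enough to prove that $\lam=0$. Indeed, with $R=\max_{\ovr G}|x|$, \eqref{extremal} then gives $B_R(0)\subset G$. Hence $G=B_R(0)$, and $\Om=B_{R+\de}(0)$ by Lemma \ref{parallel}.

Take a maximizing sequence $x_n,y_n$, with quotients $\lam_n\to\lam$, such that $\xi_n=(x_n-y_n)/|x_n-y_n|$ converges to some $\xi$. Let
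\[
H_n=\{x: x\cdot\xi_n>\lam_n\},\qquad H=\{x: x\cdot\xi>\lam\}.
\]
Since $\lam_n=\xi_n\cdot(x_n+y_n)/2$, the folding map $F_n$ of $H_n$ sends $x_n$ to $y_n$. Below, $F$, $w$ and the star refer to $H$, and $(x^*,x)$ is the open segment joining $x^*$ to $x$.

If $x\in H$ and $y\in(x^*,x)$, the quotient of $x$ and $y$ equals $\xi\cdot(x+y)/2>\lam$. So \eqref{extremal} implies that
\begin{equation}\label{chord}
(x^*,x)\subset G\qquad\text{for every } x\in\ovr G\cap H.
\end{equation}
In particular $\ep(H)=0$, and $w\le0$ by Lemma \ref{fold}.

\medskip
\noindent\emph{Step 2: there is a contact point.} We claim that
\[
Z=\{x\in\ovr G\cap H:\ x^*\notin G\}
\]
is not empty. We have $\ep(H_n)\ge\rho(y_n)>0$, and $\ep(H_n)\to0$ because $F_n\to F$ uniformly on $\ovr G$. For large $n$, Proposition \ref{key} provides $z_n\in\ovr G$ with $F_nz_n\notin G$ and $z_n\cdot\xi_n-\lam_n\ge\eta$. Any limit point of $(z_n)$ belongs to $Z$.

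\medskip
\noindent\emph{Step 3: the contact spreads.} Let $x\in Z$. By \eqref{chord}, $x^*\in\Ga_\de$, so $c\le u(x)\le u(x^*)=c$. Thus $w(x)=0$, and $x\in\Ga_\de$ because $u>c$ in $G$. By \eqref{linear} and \eqref{harnack} with $h=-w$, the function $w$ vanishes near $x$. Every $x'\in\Ga_\de$ near $x$ then satisfies $u^*(x')=c$, so its reflection is not in $G$. Hence $Z$ is a relatively open subset of $\Ga_\de$.

Consider the set
\[
E=\bigcup_{x\in Z}(x^*,x).
\]
It is nonempty, symmetric about $\pa H$, and contained in $G$ by \eqref{chord}.

The set $E$ is closed in $G$. Indeed, by compactness, any $p\in G\cap\ovr E$ lies on a closed segment $[x^*,x]$ with $x\in\ovr H$ and $x,x^*\in\Ga_\de$. As $p$ is not an endpoint, $x\ne x^*$. So $x\in Z$ and $p\in E$.

The set $E$ is also open. Let $p\in(x^*,x)$ with $x\in Z$, and fix a small $t>0$. By \eqref{chord} we have $x-t\xi\in G$, and also $x+t\xi\notin\ovr G$, since otherwise $x\in G$. For every sufficiently small $e\in\RN$, the segment with endpoints $x+e\pm t\xi$ therefore contains a point $x'\in\Ga_\de$. Being close to $x$, this point belongs to $Z$, and $p+e$ lies strictly between $x'$ and its reflection. Thus $p+e\in E$.

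Since $G$ is connected, $G=E$. So $G$ is symmetric about $\pa H$, and its centroid, the origin, lies on $\pa H$. This means that $\lam=0$. \qed

\begin{rmk}
The surface $\Ga_\de$ is not assumed to be connected. Uniform ellipticity is used only in its neighborhood $U$; elsewhere the equation, which may be totally degenerate, enters only through Proposition \ref{wcp}.
\end{rmk}

\begin{rmk}
Inequality \eqref{harnack} requires no continuity of $M$. This is why no modulus of continuity for $f''$ or $Du$ is needed, and why second derivatives of $u$ never appear.
\end{rmk}

\end{document}
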